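\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{pro}{Proposition}
\newtheorem{lem}{Lemma}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{ass}{Assumption}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Fix}{\mathrm{Fix}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\numberwithin{equation}{section}

\begin{document}

\title[Genealogies of many neutral loci after a sweep]{Genealogies of many linked neutral loci after a selective sweep: optimal error bounds and sample sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a hard selective sweep in a birth and death process with competition and carrying capacity $K$. The ancestral partition of $d$ individuals at $m$ neutral loci is shown to be within total variation distance $C(d+\sqrt{dm})/\log K$ of an explicit product law, whatever the recombination map. The order of this bound cannot be improved, and the approximation holds uniformly over maps if and only if $d=o(\log K)$ and $dm=o(\log^2K)$. In particular, the two-locus formulas of Brink-Spalink and Smadi hold without weak recombination, with error $O(d/\log K)$. For adjacent loci and $d$ proportional to $\log K$ we compute the limit of the error.
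\end{abstract}

\maketitle

\section*{Introduction}

When a beneficial allele $a$ replaces a resident allele $A$, the neutral alleles of the first mutant rise in frequency with it, unless recombination detaches them from the selected locus. This is the hitchhiking effect of Maynard Smith and Haigh \cite{MSH}. Its trace in a sample is the ancestral partition, which groups the sampled alleles according to their ancestor at the beginning of the sweep.

The simplest approximations of this partition treat the sampled individuals as independent. Barton \cite{Ba} stressed that the random beginning of the sweep creates dependence. For populations of constant size, both this approximation and corrections to it were made rigorous in \cite{SD,EPW} for one neutral locus and in \cite{PS,Le,BS0} for several. Smadi \cite{Sm} and Brink-Spalink and Smadi \cite{BS} turned to a population whose size fluctuates and in which selection results from competition, as in \cite{Ch}. The main theorem of \cite{BS} is a product formula for two neutral loci. It concerns a fixed sample size and recombination probabilities of order at most $1/\log K$, and gives no rate of convergence.

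This paper determines how far such a formula extends. We allow any number of loci, any recombination probabilities up to free recombination, and growing samples. Two effects limit its validity. Lineages may merge early in the sweep and then escape together, which matters once $d$ is of order $\log K$. The duration of the sweep has fluctuations of order one, which become visible once $dm$ is of order $\log^2K$. We prove that there is no other obstruction.

Section \ref{s:model} contains the model and the results, which are compared with earlier ones in Section \ref{s:comp}. Section \ref{s:dyn} describes the sweep and a coupling of its genealogy. The upper bounds are deduced in Section \ref{s:main} from statements proved in Sections \ref{s:count} to \ref{s:second}. Section \ref{s:dep} proves the lower bounds and treats the critical sample size. Two general lemmas are in the Appendix.

\section{Model and results}\label{s:model}

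Individuals are haploid. Each has a type $\alpha\in\{A,a\}$, its allele at the selected locus $SL$, and carries $m$ neutral loci labelled $1,\dots,m$, lying on either side of $SL$. Let $N_\alpha(t)$ be the number of $\alpha$-individuals. Such an individual dies at rate $D_\alpha+(C_{\alpha,A}N_A+C_{\alpha,a}N_a)/K$, where all coefficients are nonnegative and $C_{\alpha,\alpha}>0$. It gives birth, as a mother, at rate $f_\alpha>0$. The father is drawn from the whole population with weights $f_A,f_a$, so that he has type $\beta$ with probability
\[
x_\beta(t)=\frac{f_\beta N_\beta(t)}{f_AN_A(t)+f_aN_a(t)} .
\]

At each birth, every gap $e$ between consecutive loci ($SL$ included) contains a crossover with probability $r_e\in[0,1/2]$, independently. Let $\xi$ be the set of neutral loci separated from $SL$ by an odd number of crossovers. The newborn receives the loci of $\xi$ from its father, and its type and the other loci from its mother. For $m=2$ this is the model of \cite{BS}, in either of its two geometries.

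We call the order of the loci together with the $r_e$ a \emph{map}. It may depend on $K$ in any way. We place the loci on the real line, with $SL$ at $0$ and the gap $e$ of length $r_e$. For two loci at distance $z$,
\begin{equation}\label{e:map}
\P(\text{some crossover between them})\le z,\qquad
\P(\text{an odd number})=\frac{1-\prod_e(1-2r_e)}2\ge\frac{z\wedge1}3 .
\end{equation}

Put $\bar n_\alpha=(f_\alpha-D_\alpha)/C_{\alpha,\alpha}$ and, for $\alpha\neq\beta$, $S_{\alpha\beta}=f_\alpha-D_\alpha-C_{\alpha,\beta}\bar n_\beta$. The following assumption is in force throughout.

\begin{ass}
$\bar n_A,\bar n_a>0$, $S_{Aa}<0<S_{aA}$ and $(N_A,N_a)(0)=(\lfloor\bar n_AK\rfloor,1)$.
\end{ass}

Let $T$ be the extinction time of the $A$-population, and $\Fix=\{T<\infty,\ N_a(T)>0\}$. We write
\[
L=\log K,\qquad \bar t_A=L/S_{aA},\qquad \bar t_a=L/|S_{Aa}|,\qquad s=S_{aA}/f_a .
\]
The constants $c,C>0$ depend only on the ecological parameters, and $K$ is always large enough in terms of these parameters. The total variation distance is $\|P-Q\|=\sup_E|P(E)-Q(E)|$.

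\begin{defi}
On $\Fix$, sample $d\le\sqrt K$ individuals uniformly without replacement at time $T$. The partition $\Theta$ of $\{1,\dots,d\}\times\{1,\dots,m\}$ groups the sampled alleles having the same ancestor at time $0$. The block descending from the mutant, if any, is marked. An unmarked block is \emph{shared} if it involves at least two sampled individuals. We denote by $P_K^d$ the law of $\Theta$ given $\Fix$.
\end{defi}

If $N_a(T)<d$, an event of probability $O(L^{-2})$ by Lemma \ref{l:good}, $\Theta$ is defined arbitrarily. The approximating law comes from the following finite Markov chain, whose time $u$ runs backwards from the end of the sweep.

\begin{defi}\label{d:split}
An \emph{environment} is a measurable function $x:[0,t]\to[0,1]$. The \emph{splitting process} in $x$ starts from the $d$ blocks $\{i\}\times\{1,\dots,m\}$, all of type $a$. Blocks evolve independently, and we identify a block with its set of loci. A block $B$ of type $\alpha$ rings at rate $f_\alpha$. It then draws a copy of $\xi$ and is replaced by the nonempty sets among $B\setminus\xi$ and $B\cap\xi$. The first has type $\alpha$. The second has type $a$ with probability $x(u)$, and type $A$ otherwise. At time $t$ all $a$-blocks are merged into the marked block. The law of the result is $Q^x$.

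Let $x_{t,t'}$ equal $1$ on $[0,t)$ and $0$ on $[t,t+t']$. We set $Q_K^d=Q^{x_{\bar t_a,\bar t_A}}$.
\end{defi}

Under $Q_K^d$ the $d$ individuals are independent and no block is shared.

Loci much closer than $1/L$ will count as one. A \emph{cell} is a nonempty set formed by the neutral loci in an interval $[l/L,(l+1)/L)$, $l\in\mathbb Z$. The number $M$ of cells satisfies
\[
M\le m\wedge(RL+2),\qquad R=\sum_er_e .
\]

\begin{theo}[Any map]\label{t:upper}
For every $m$, every map and every $d$,
\[
\|P_K^d-Q_K^d\|\le C\,\frac{d+\sqrt{dM}}{\log K}.
\]
\end{theo}

For instance, for a fixed sample and a chromosome of bounded length $R$, the error is $O((\log K)^{-1/2})$ however dense the loci are.

For two neutral loci $N1,N2$, the alleles of a sampled individual fall into five classes: (1) both are in the marked block; (2) only the first is; (3) only the second is; (4) both are in the same unmarked block; (5) they are in distinct unmarked blocks. Let
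\[
q_j=e^{-f_ar_j\bar t_A},\qquad \bar q_2=e^{-f_ar_2\bar t_a},\qquad
q_3=f_ar_1\int_0^{\bar t_A}e^{-f_a(r_1+r_2)u-f_Ar_2(\bar t_A-u)}du .
\]
The class probabilities found in \cite{BS} are, in the geometry $SL-N1-N2$,
\begin{gather*}
p_1=q_1q_2\big(\bar q_2+q_1(1-\bar q_2)\big),\qquad p_2=q_1(1-q_2)\bar q_2+q_1(1-q_1q_2)(1-\bar q_2),\\
p_3=(1-q_1)q_1q_2(1-\bar q_2),\qquad p_4=\bar q_2q_3,\qquad p_5=1-p_1-p_2-p_3-p_4 .
\end{gather*}
In the geometry $N1-SL-N2$ they are $p=(q_1q_2,\,q_1(1-q_2),\,(1-q_1)q_2,\,0,\,(1-q_1)(1-q_2))$. Let $\Pi_K^d$ be the law under which no block is shared and the $d$ classes are independent with law $p$.

\begin{cor}\label{c:two}
In both geometries, for all $r_1,r_2\in[0,1/2]$ and all $d$, $\ \|P_K^d-\Pi_K^d\|\le Cd/\log K$.
\end{cor}

We turn to optimality. Let $\epsilon_K(d,m)$ be the supremum of $\|P_K^d-Q_K^d\|$ over all maps with $m$ neutral loci. Let $\epsilon'_K(d,m)$ be the same quantity for the model in which all $C_{\alpha,\beta}$ are doubled.

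\begin{theo}[Optimality]\label{t:lower}\
\begin{enumerate}
\item[(a)] Let $\gamma\ge1$ and $d\ge3$. If some neutral locus is at distance between $1/(\gamma L)$ and $\gamma/L$ from $SL$, then for $K\ge K_\gamma$ a shared block exists with $P_K^d$-probability at least $c_\gamma(1\wedge d/L)$. This is a lower bound for $\|P_K^d-Q_K^d\|$ and, when $m=2$, for $\|P_K^d-\Pi_K^d\|$.
\item[(b)] $\epsilon_K(d_K,m_K)\to0$ if and only if $d_K=o(\log K)$ and $d_Km_K=o(\log^2K)$.
\item[(c)] For $d\ge3$ and $m\ge1$,
\[
c\Big(1\wedge\frac{d+\sqrt{dm}}{\log K}\Big)\le\epsilon_K(d,m)+\epsilon'_{2K}(d,m)\le C\Big(1\wedge\frac{d+\sqrt{dm}}{\log K}\Big).
\]
\end{enumerate}
\end{theo}

By (c), no bound of smaller order in $(K,d,m)$ holds for all ecological parameters. We do not claim that the square root term is attained for each single choice of these parameters. Statements (a) and (b) do hold for each choice.

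\begin{theo}[Critical sample size]\label{t:crit}
In the geometry $SL-N1-N2$, suppose that $r_j\log K\to\gamma_j\in(0,\infty)$ and $d/\log K\to\lambda\in(0,\infty)$. Put
\[
\theta=\frac\lambda s\lim_{K\to\infty}\big[\gamma_1q_1+\gamma_1q_1q_2(1-\bar q_2)+\gamma_2q_1q_2\big].
\]
Under $P_K^d$ the number of shared blocks converges to a Poisson law of mean $\theta$, and
\[
\|P_K^d-\Pi_K^d\|\to1-e^{-\theta},\qquad \|P_K^d(\,\cdot\mid\text{no shared block})-\Pi_K^d\|\to0 .
\]
\end{theo}

\section{Comparison with previous work}\label{s:comp}

Theorems 1 and 2 of \cite{BS} state that $\|P_K^d-\Pi_K^d\|\to0$ when $d$ is fixed and $r_j\log K$ is bounded. Corollary \ref{c:two} drops both hypotheses and gives the rate, which is exact by Theorem \ref{t:lower}(a). Strong recombination was considered in \cite{Sm}, for the allele frequency at one locus.

For one locus in the Moran model, a fixed sample and weak recombination, Schweinsberg and Durrett \cite{SD} proved that the product law has error of order $1/\log N$. They also constructed a paintbox approximation with error $O(1/\log^2N)$. Approximations by marked Yule trees were obtained in the diffusion setting in \cite{EPW}, and extended to two and to several loci in \cite{PS,Le}. These refinements are more accurate than any product law for fixed samples, and we do not improve on them in that regime. Our subject is the dependence of the error on $d$, $m$ and the map. Theorem \ref{t:crit} agrees with what the paintbox of \cite{SD} suggests if it is formally applied to a growing sample.

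The variation of genealogies along a chromosome is studied in \cite{LP,EFMS}. Coop and Ralph \cite{CR} remark that the independence approximation deteriorates for large samples. Theorems \ref{t:lower} and \ref{t:crit} locate this breakdown.

We borrow the three phases from \cite{Ch}. From \cite{SD,Sm,BS} we take the method of conditioning on the population sizes and counting births at each level. Without types, the splitting process is the partitioning process dual to the recombination equation \cite{BB}. The main additional step is to avoid a union bound over blocks, which would give $dM/\log K$. We represent the effect of the middle of the sweep on each block as a small change of its lifetime, and show that these effects add up like centred independent variables.

\section{Dynamics of the sweep and couplings}\label{s:dyn}

\subsection{The three phases}
In a first phase, of duration $t_A\approx\bar t_A$, the mutant population grows to size $\eps K$. A second phase of bounded duration is nearly deterministic. In the third phase the residents die out. We put $t_a=T-t_A$ and
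\[
t_0=L^{1/4}.
\]
A birth is identified with its time $b$, and $N_b$ is the number of individuals of the newborn's type just after $b$. For a small constant $\eta>0$ define the environment
\begin{equation}\label{e:env}
x(u)=1\ \ (u<\eta L),\qquad x(u)=x_a(T-u)\ \ (\eta L\le u\le T-\eta L),\qquad x(u)=0\ \ (T-\eta L<u\le T).
\end{equation}
Its distance from the ideal one is measured by
\[
\Delta=|t_A-\bar t_A|+|t_a-\bar t_a|+\int_0^T\big(1+(t_a-u)_+\big)^4\,|x(u)-x_{t_a,t_A}(u)|\,du .
\]
With sums running over the $a$-births in $[0,t_0]$, let
\[
h=t_0-\frac1{f_a}\sum_{N_b>d}\frac1{N_b},\qquad
W_1=\sum_{N_b\le d}\frac1{\sqrt{N_b}},\qquad
W_2=\sum_{N_b>d}\frac1{N_b^2},\qquad
W_3=\sum_{N_b>d}\frac1{N_b}\sum_{b'>b}\frac1{N_{b'}^2}.
\]

\begin{lem}\label{l:good}
There are $\eta>0$, a random time $t_A$ and an event $G\subset\Fix$, both determined by the trait process $(N_A,N_a)$, such that $\P(G)\ge c$, $\P(\Fix\setminus G)\le CL^{-2}$, and the following hold on $G$.
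\begin{enumerate}
\item[(G1)] $t_\alpha/\bar t_\alpha\in[1/2,2]$ and $t_\alpha\ge2\eta L$ for both types, and $N_A+N_a\ge cK$ on $[0,T]$.
\item[(G2)] $N_a\ge L^{80}$ on $[t_0,T]$ and $N_A\ge L^{80}$ on $[0,T-\eta L]$. On $[0,\eta L]$, $N_a\le K^{1-\eta}$ and $|N_A/K-\bar n_A|\le K^{-\eta/2}$. On $[T-\eta L,T]$, $N_A\le K^{1-\eta}$.
\item[(G3)] For all types $\alpha,\beta$ and every interval $J\subset[0,T]$ on which $N_\alpha\ge L^{80}$,
\[
\Big|\sum_{\alpha\text{-births }b\in J}\frac{x_\beta(b-)}{N_b}-f_\alpha\int_Jx_\beta(t)\,dt\Big|\le L^{-19}.
\]
Moreover, the sum of $1/N_b$ over the $\alpha$-births in $[0,t_0]$ is at most $2f_\alpha t_0$. In particular $|h|\le t_0$.
\end{enumerate}
Finally,
\begin{equation}\label{e:mom}
\E[\Delta;G]\le C,\quad \E[h^2;G]\le C\log^2(2d),\quad \E[W_1;G]\le C\sqrt d,\quad \E[W_2+W_3;G]\le C/d .
\end{equation}
\end{lem}

\subsection{Coupling of the genealogy}
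The trait process is autonomous. Relabelling the individuals of each type uniformly after each jump shows that, given the trait process, the genealogy is a Markov chain backwards in time. At an $\alpha$-birth $b$, each $\alpha$-individual is the newborn with probability $1/N_b$. The mother is uniform among the other $\alpha$-individuals, and the father and $\xi$ are drawn as in Section \ref{s:model}. These choices are independent for different births.

Given the trait process, on $G$, we construct a marked partition $\widetilde\Theta$ in three steps.
\begin{enumerate}
\item[(1)] Run the splitting process in the environment \eqref{e:env} up to $u=T-t_0$. Call $B_1,\dots,B_n$ its $a$-blocks at that moment.
\item[(2)] Let its $A$-blocks continue until $u=T$. They give unmarked blocks.
\item[(3)] Independently, put $B_1,\dots,B_n$ on $n$ distinct $a$-individuals alive at time $t_0$, and follow their maternal lines back to time $0$. Whenever the newborn of a birth is on such a line, draw $\xi$. The material still carried by this line at the loci of $\xi$ \emph{escapes} and forms one unmarked block. The material that never escapes forms the marked block.
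\end{enumerate}

\begin{pro}\label{p:coupling}
Suppose that $dM\le L^2$. On $G$, the conditional laws of $\Theta$ and $\widetilde\Theta$ given the trait process are at distance at most $CdL^{-4/3}$.
\end{pro}

\section{Proofs of the main results}\label{s:main}

\subsection{Contribution of each phase}
Let $\widetilde P$ be the conditional law of $\widetilde\Theta$ given the trait process, and let $x$ be as in \eqref{e:env}.

\begin{pro}[First phase]\label{p:first}
If $dM\le L^2$, then $\E[\|\widetilde P-Q^x\|;G]\le Cd/L$.
\end{pro}

\begin{pro}[Second and third phases]\label{p:second}
If $dM\le L^2$, then on $G$, $\ \|Q^x-Q_K^d\|\le C\Delta(d+\sqrt{dM})/L$.
\end{pro}

\subsection{Proof of Theorem \ref{t:upper}}
The bound is trivial if $dM>L^2$. Otherwise, Lemma \ref{l:good} and the convexity of the distance give
\[
\|P_K^d-Q_K^d\|\le CL^{-2}+C\,\E\big[\,\|\P(\Theta\in\cdot\mid N_A,N_a)-Q_K^d\|\,;G\big].
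\]
Apply Propositions \ref{p:coupling}, \ref{p:first} and \ref{p:second}, and then \eqref{e:mom}. \qed

\subsection{Proof of Corollary \ref{c:two}}
Since $M\le2$ and both $Q_K^d$ and $\Pi_K^d$ are products, it suffices to show that $\|Q_K^1-\Pi_K^1\|\le C/L$. We modify the splitting process during the period where $x=0$.

In the geometry $SL-N1-N2$, let the $a$-block $\{1,2\}$ turn into an $A$-block at rate $f_ar_1$ and lose locus $2$ at rate $f_ar_2$, with no other transition. Let the $a$-block $\{2\}$ turn into an $A$-block at rate $f_a(r_1+r_2)$. In the other geometry, let the two loci leave type $a$ independently, at rates $f_ar_1$ and $f_ar_2$. Conditioning on whether the block splits before $\bar t_a$, which in the first geometry has probability $1-\bar q_2$, shows that the modified chain ends with law $p$.

The rates of the two chains differ by at most $Cr_1r_2$. They differ only on a set of states that the modified chain leaves for good at rate $f_a(r_1+r_2)$. Let $r=r_1\wedge r_2$. The natural coupling therefore fails with probability at most $Cr$, and it fails in the second half of the period with probability at most $Cre^{-crL}$. After a failure in the first half, both chains end in class (5) except with probability $Ce^{-crL}$. The distance is thus at most $Cre^{-crL}\le C/L$. \qed

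\section{Numbers of births and of blocks}\label{s:count}

\subsection{Proof of Lemma \ref{l:good}}
Call an event negligible if its probability is $O(L^{-2})$. Let $X_\alpha=N_\alpha/K$ and $g_\alpha=f_\alpha-D_\alpha-C_{\alpha,A}X_A-C_{\alpha,a}X_a$. Then $dX_\alpha=X_\alpha g_\alpha\,dt+dm_\alpha$ for a martingale $m_\alpha$. As long as $X_A+X_a$ stays below a large constant, $\langle m_\alpha\rangle_t\le Ct/K$. By Doob's inequality we may assume that $|m_\alpha|\le K^{-1/4}$ up to that exit time or time $3L^2$, whichever comes first.

\emph{First phase.} Fix a small $\eps$. Let $\tau_1$ be the first time at which $N_a\in\{0,\lfloor\eps K\rfloor\}$ or $|X_A-\bar n_A|>(1+C_{A,a}/C_{A,A})\eps$. Before $\tau_1$ we have $g_a\ge S_{aA}/2$, so $(1-s/2)^{N_a}$ is a supermartingale. From level $k$, the process $N_a$ therefore reaches $j<k$ before $\tau_1$ with probability at most $(1-s/2)^{k-j}$. In particular, after each visit to $j$ it has probability at least $c$ of not returning before $\tau_1$. Hence, from any stopping time at which $N_a=k$,
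\begin{equation}\label{e:green}
\E[\text{number of further visits to $j$ before }\tau_1\mid\text{past}]\le C(1-s/2)^{(k-j)_+}.
\end{equation}
The holding rate at $j$ is at least $f_aj$, so the expected further time spent at $j$ is always at most $C/j$. By Kac's moment formula, the total time spent at $j$ has $L^p$ norm at most $C_p/j$. Summing over $j$ gives
\begin{equation}\label{e:occ}
\|\tau_1\|_p\le C_pL,\qquad
\Big\|\int_0^{\tau_1}\Big(X_a+\frac1{N_a}\Big)dt\Big\|_p\le C_p,\qquad
\Big\|\int_0^{\tau_1}\mathbf 1_{\{N_a\le k\}}dt\Big\|_p\le C_p\log(2k).
\end{equation}
Thus $\{\tau_1>L^2\}$ is negligible. The function $y=X_A-\bar n_A-m_A$ solves $y'=-X_A(C_{A,A}(y+m_A)+C_{A,a}X_a)$. Consequently
\begin{equation}\label{e:res}
|X_A(t)-\bar n_A|\le\frac{C_{A,a}}{C_{A,A}}\sup_{[0,t]}X_a+2K^{-1/4}\qquad(t\le\tau_1).
\end{equation}
So $N_a(\tau_1)\in\{0,\lfloor\eps K\rfloor\}$ outside a negligible event, and the second value has probability at least $c$.

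By It\^o's formula and \eqref{e:occ}, the increment of $\log(1+N_\alpha)$ over $[0,\tau_1]$ is $\int_0^{\tau_1}g_\alpha\,dt$ plus a term bounded in $L^2$. Indeed, both the drift correction and the bracket are $O(\int dt/N_\alpha)$. Since
\[
g_a-S_{aA}-\frac{C_{a,A}}{C_{A,A}}\,g_A=O(X_a),
\]
we obtain $\E[(\tau_1-\bar t_A)^2;N_a(\tau_1)=\lfloor\eps K\rfloor]\le C$. We set $t_A=\tau_1$.

\emph{Second phase.} For the Lotka--Volterra system $\dot X_\alpha=X_\alpha g_\alpha$, the equilibrium $(0,\bar n_a)$ is asymptotically stable and attracts every solution with $X_a>0$ (see \cite{Ch,Sm}). The attraction is therefore uniform on compact sets. By Gronwall's lemma, on $\{N_a(\tau_1)=\lfloor\eps K\rfloor\}$ both coordinates stay in $[c,C]$ up to a time $\tau_2=\tau_1+\text{const}$, at which $X_A\le\eps/2$ and $|X_a-\bar n_a|\le\eps/2$.

\emph{Third phase.} Let $\tau_3$ be the first time after $\tau_2$ at which $N_A\in\{0,\lfloor\eps K\rfloor\}$ or $|X_a-\bar n_a|>(1+C_{a,A}/C_{a,a})\eps$. On $[\tau_2,\tau_3]$ we have $g_A\le S_{Aa}/2$. Hence $N_A$ climbs by $j$ levels with probability at most $e^{-cj}$, and $N_A(t)e^{|S_{Aa}|(t-\tau_2)/2}$ is a supermartingale. The proofs of \eqref{e:occ} and \eqref{e:res} apply with the types exchanged. They show that $\tau_3=T$ and $\Fix$ holds outside a negligible event, and that $\tau_3-\tau_2-\bar t_a$ is bounded in $L^2$ on $\{N_A(\tau_3)=0\}$.

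\emph{Conclusion.} Chebyshev's inequality gives (G1). For the lower bounds in (G2), note that $N_a$ spends less than $t_0$ below $2L^{80}$ by \eqref{e:occ}, and does not return from $2L^{80}$ to $L^{80}$, outside a negligible event. The argument for $N_A$ is symmetric. For $\eta$ small, the upper bounds follow from the maximal inequality for the supermartingales $N_a(t)e^{-f_at}$ and $N_A(t)e^{|S_{Aa}|(t-\tau_2)/2}$, and from \eqref{e:res}.

For (G3), restrict the sum and the integral to the times at which $N_\alpha(t-)\ge L^{80}$. On $[0,3L^2]$ their difference is a martingale with bracket $O(L^{-78})$ plus a drift $O(L^{-78})$, and Doob's inequality applies.

The sum in the definition of $h$ has compensator $f_a\int\mathbf 1_{\{N_a\ge d\}}N_a/(N_a+1)\,dt$. The associated martingale has jumps at most $1$ and bracket at most $f_a\int dt/N_a$. By \eqref{e:occ} and the Burkholder inequality, $h$ is the time spent below $d$ during $[0,t_0]$, up to a term bounded in every $L^p$. This proves the bound on $h$. With $d=1$ it also proves the last part of (G3) for $\alpha=a$; for $\alpha=A$ this part follows from the first. We let $G$ be $\Fix$ minus the negligible events met above.

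The bounds on $W_1$ and $W_2$ follow from \eqref{e:green}. So does the bound on $W_3$, because its inner sum has conditional mean at most $C/N_b$. Finally, $|x-x_{t_a,t_A}|(u)$ is at most $CX_a(T-u)$ for $u>t_a$, and at most $CX_A(T-u)$ for $u<t_a$. The bound on $\Delta$ thus follows from \eqref{e:occ} and the exponential decay of $\E X_A$ in the third phase. \qed

\subsection{Number of blocks}
In the rest of Sections \ref{s:count} to \ref{s:second} we assume $dM\le L^2$. For a set $B$ of loci, put
\[
\rho_B=\P(\xi\cap B\ne\emptyset),\qquad k_B=1+L\,(1\wedge\dist(B,SL)),\qquad \kappa_B=1+L\diam B .
\]
The letter $I$ always denotes a cell. By \eqref{e:map}, and since there are at most $L^2$ cells,
\begin{equation}\label{e:rho}
\frac{k_B-1}{3L}\le\rho_B\le\frac{k_B\kappa_B}L,\qquad \rho_B\le\sum_{I\cap B\neq\emptyset}\frac{k_I}L,\qquad \sum_Ik_I^{-3}\le C .
\end{equation}

\begin{lem}\label{l:count}
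Consider a splitting process of duration $O(L)$, started from one block, in any environment. Let $p\geq1$.
\begin{enumerate}
\item[(a)] The number of blocks meeting $I$ is nondecreasing in time and has $L^p$ norm at most $C_p$.
\item[(b)] If $x=0$ on $[u-y,u]$, the number of $a$-blocks meeting $I$ at time $u$ has $L^2$ norm at most $Ce^{-ck_Iy/L}$.
\item[(c)] At any time $u\ge\eta L$, $\ \E\sum_{B\cap I\ne\emptyset}\kappa_B^p\le C_p$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) A ring increases this number only if a crossover falls inside $I$, which has probability at most $1/L$. The number is thus dominated by a Yule process of rate $C/L$.

(b) While $x=0$, an $a$-block leaves at most one $a$-block. At each ring it loses all of $I$ with probability at least $(1-1/L)(k_I-1)/(3L)$, by \eqref{e:map}. Combine this with (a).

(c) Let $I'$ be a cell at distance $z$ from $I$. At a ring, a block meeting both cells is replaced by two such blocks with probability at most $2/L$. It is replaced by none with probability at least $(1-2/L)(z\wedge1)/3$. The expected number of these blocks at time $u$ is therefore at most $Ce^{-cL(z\wedge1)}$. Multiply by $C_p(1+Lz)^p$ and sum over $I'$. The cells with $z>1$ contribute $o(1)$, as there are at most $L^2$ of them and $z\le CL^2$.
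\end{proof}

We record the consequences for the blocks $B_1,\dots,B_n$ of step (1). Let $n_I$ be the number of them that meet $I$, and write $\rho_j=\rho_{B_j}$ and $\rho=\sum_j\rho_j$. Given the trait process, on $G$, part (b) and \eqref{e:rho} yield
\begin{equation}\label{e:ablocks}
\|n_I\|_2\le Cde^{-ck_I},\qquad\|n\|_2\le Cd,\qquad\|\rho\|_2\le Cd/L .
\end{equation}
In particular, except with probability $CL^{-2}$, all the $B_j$ lie within $(\log L)^2/L$ of $SL$. Given step (1), the expected number of escapes in step (3) is at most $Ct_0\rho$ by (G3). Suppose that the escaped material is followed in the $A$-population, where each ancestor is a newborn $O(t_0)$ times on average during $[0,t_0]$. The probability that some of it is split is then at most
\begin{equation}\label{e:nosplit}
CL^{-2}+C\,\frac{dt_0}L\cdot\frac{t_0(\log L)^2}L\le CdL^{-4/3}.
\end{equation}

\subsection{Proof of Proposition \ref{p:coupling}}
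By Lemma \ref{l:count}(a), the splitting process has at most $L^4$ blocks except with probability $CL^{-2}$. Cut $[0,T]$ into at most $CL^{13}$ intervals of length at most $\delta=L^{-12}$, with $t_0$, $\eta L$ and $T-\eta L$ among the endpoints. In the true genealogy, say that an ancestor rings when it is the newborn of a birth.

We couple the two processes backwards over the intervals $J\subset[t_0,T]$. Suppose that at the right end of $J$ the blocks are carried by distinct ancestors of the corresponding types. There are $A$-blocks only if $J\subset[0,T-\eta L]$, so (G2) and (G3) apply to every block present.

In either process, two or more rings occur in $J$ with probability $O((L^4\delta)^2)$. Up to an error of this size in total, the probability that a given $\alpha$-block rings with a father of type $\beta$ is the sum in (G3) for the true genealogy. For the splitting process it is the integral in (G3), up to a further $O(\delta K^{-\eta})$ due to the truncation in \eqref{e:env}. The set $\xi$ has the same law in both. Finally, a ring chooses a parent that is already an ancestor, or the same individual as both parents, with probability $O(L^{4-80})$. The coupling thus fails on $J$ with probability $O(L^{-15})$, and on $[t_0,T]$ with probability $O(L^{-2})$.

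The same coupling applies on $[0,t_0]$ to the $A$-blocks present at time $t_0$. These involve only $A$-births, while the maternal lines of the $B_j$ involve only $a$-births. The true genealogy therefore follows steps (2) and (3), unless one of three things happens: an ancestor has a father of type $a$; an ancestor chooses an $A$-parent that already carries sampled material; or escaped material is split. There are $O(L^4)$ ancestors, except with probability $CL^{-2}$. By (G2) and (G3), the first two events then have probability $O(L^{-2})$. The third is bounded by \eqref{e:nosplit}. \qed

\section{First phase}\label{s:first}

We prove Proposition \ref{p:first}, working on $G$ and given the trait process. Let $Q^{x,h}$ be the law obtained when step (3) is replaced by the following: the $B_j$ evolve as a splitting process with $x=0$ for a time $t_0-h$. Note that $Q^{x,0}=Q^x$.

\subsection{Removing the coalescences}
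We show that
\begin{equation}\label{e:decouple}
\|\widetilde P-Q^{x,h}\|\le C\Big(\frac{\sqrt d\,W_1}L+\frac{d^2W_2}{L^2}+\frac{d^2W_3}L+\frac d{L^{4/3}}\Big).
\end{equation}

Just after a birth $b$, at most $N_b\wedge n_I\le\sqrt{N_bn_I}$ maternal lines carry material of the cell $I$. Given step (1), an escape at some birth with $N_b\le d$ thus has probability at most $W_1\sum_Ik_I\sqrt{n_I}/L$. By \eqref{e:ablocks}, the mean of this bound is at most $C\sqrt d\,W_1/L$.

At a birth with $N_b>d$, give $B_j$ the label $\xi\cap B_j$ if its line is that of the newborn, and the label $\emptyset$ otherwise. We compare these labels with independent ones having the same marginals. Given the genealogy traced so far, let $U$ be the set of $j$ whose line has already merged with another. In either family, some label with index in $U$ is nonempty with probability at most $\sum_{j\in U}\rho_j/N_b$. For $j\notin U$ the events that the true labels are nonempty are disjoint, with probabilities $\rho_j/N_b$. These labels can therefore be coupled with the independent ones up to an error $(\rho/N_b)^2$. Moreover,
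\[
\P(j\in U)\le n\sum_{b'>b}\frac2{N_{b'}(N_{b'}-1)}\le4n\sum_{b'>b}N_{b'}^{-2}.
\]
Summing over $b$, we see that except with probability $C(n\rho W_3+\rho^2W_2)$ the two families of labels agree and no merged line is affected by an escape.

The number of nonempty independent labels of $B_j$ is a sum of Bernoulli variables. It is within $\rho_j^2W_2$ of a Poisson variable with mean $\rho_jf_a(t_0-h)$. Such Poisson labels describe the material leaving the $a$-block $B_j$ in a splitting process of duration $t_0-h$. In that process the escaped material may be split again, and the probability of this is bounded as in \eqref{e:nosplit}. Averaging over step (1) with \eqref{e:ablocks} gives \eqref{e:decouple}.

\subsection{Removing the time shift}
We show that
\begin{equation}\label{e:shift}
\|Q^{x,h}-Q^x\|\le C\big(d+\sqrt d\,(1+|h|)^{3/2}\big)/L .
\end{equation}
Call a block \emph{late} if it descends from an $a$-block present at $u=T-\eta L/2$. By Lemma \ref{l:count}(a) and (b), at any later time the expected number of late blocks meeting $I$ is at most $Cde^{-ck_I}$. By \eqref{e:rho}, the expected total jump rate of the late blocks is at most $Cd/L$.

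Let $w=\eta L/(4(1+|h|))$, so that $w\ge2t_0\ge2|h|$. We define two laws by stopping the splitting process at $u=T-w$ and continuing it with $x=0$. For $Q_1$, the $a$-blocks and their descendants run for a further time $w-h$. For $Q_2$, all late blocks and their descendants do. In both cases the other blocks run for a time $w$.

The constructions of $Q^{x,h}$ and $Q_1$ differ only for the $A$-blocks that descend from $a$-blocks present at $T-w$ and exist at $T-t_0$. These run for $t_0$ in one case and $t_0-h$ in the other. An $a$-block produces an $A$-block meeting $I$ at rate at most $f_ak_I/L$. So the expected number of the blocks in question that meet $I$ is at most $C(wk_I/L)\,de^{-ck_I}$. One of them splits during the extra time $|h|$ with probability at most
\[
C|h|\sum_I\frac{k_I}L\cdot\frac{wk_I}L\,de^{-ck_I}\le\frac{Cdw|h|}{L^2}\le\frac{Cd}L .
\]

To pass from $Q_1$ to $Q_2$, we change the running time of the late $A$-blocks from $w$ to $w-h$. By Lemma \ref{l:time} this costs at most $C(|h|/w)\sqrt{dw/L}\le C\sqrt d\,(1+|h|)^{3/2}/L$. To pass from $Q_2$ to $Q^x$, we change the running time of all late blocks from $\eta L/2-h$ to $\eta L/2$. This costs at most $C\sqrt d\,|h|/L$, and \eqref{e:shift} follows.

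Proposition \ref{p:first} results from \eqref{e:decouple}, \eqref{e:shift} and \eqref{e:mom}, since $\log^{3/2}(2d)\le C\sqrt d$. \qed

\section{Second and third phases}\label{s:second}

For probability measures on a finite set we use the metric
\[
H(\mu,\nu)=\Big(\sum_\omega\big|\mu(\omega)^{1/4}-\nu(\omega)^{1/4}\big|^4\Big)^{1/4},
\]
whose properties are listed in Lemma \ref{l:H}. The exponent $4$ makes the remainders below summable over cells.

\subsection{The fate of one block}
The \emph{neutral process} is the splitting process in which every block has type $A$ and rings at rate $1$. Let $F_y(\sigma)$ be its law at time $y$ when it starts from a partition $\sigma$.

Fix a block $B$ and write $k=k_B$, $\kappa=\kappa_B$. Since $B$ meets at most $\kappa+1$ cells, Lemma \ref{l:count}(a) bounds the $L^p$ norm of the number of its descendants by $C_p\kappa$. Rescale the time interval $[0,y]$ to $[0,1]$. The density of a path of the neutral process then depends on $y$ through the factor $y^Ne^{-yV}$. Here $N$ is the number of splits, and $V\le(N+1)\kappa/L$ is the time average of the total splitting rate. Thus $\partial_yF_y(B)/F_y(B)$ is the conditional expectation of $N/y-V$ given the final state. For $y,y'\in[cL,CL]$ we obtain
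\begin{equation}\label{e:score}
\Big\|\frac{\partial_yF_y(B)}{F_y(B)}\Big\|_{L^4(F_y(B))}\le\frac{C\kappa^2}L,
\qquad\text{hence}\qquad H(F_y(B),F_{y'}(B))\le\frac{C\kappa^2|y-y'|}L .
\end{equation}

Fix $v\in[0,CL]$ and $t\in[\eta L,CL]$. For a typed partition $\sigma$ of $B$, let $\mu_\sigma$ be the law of the final typed partition of the splitting process started from $\sigma$ in the environment $x_{v,t}$. Suppose that $B$ has type $\alpha$ and $\rho_B>0$. Let $\mu_B^\beta$ be the average of $\mu_\sigma$ when $\sigma$ consists of $B\setminus\xi$ with type $\alpha$ and $B\cap\xi$ with type $\beta$, and $\xi$ is conditioned to meet $B$.

\begin{lem}\label{l:block}
For both values of $\beta$, $\ H(\mu_B^\beta,\mu_B)\le C\kappa^4(1+v)/k$.
\end{lem}

\begin{proof}
Let $g=f_At$ and $f=f_A\vee f_a$. We first prove that for every typed partition $\sigma$ of $B$ into at most two blocks,
\begin{equation}\label{e:neutral}
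H(\mu_\sigma,F_g(\sigma))\le C\kappa^4(1+v)/k .
\end{equation}
Let $D$ be the first time after $v$ at which no $a$-block remains, with $D=v+t$ if there is none. Every cell meeting $B$ has $k_I\ge k/2$. Lemma \ref{l:count}(b) then gives $\P(D>v+y)\le C\kappa e^{-cky/L}$, so that
\begin{equation}\label{e:D}
\|D\|_8\le v+C\kappa L/k .
\end{equation}

We construct the typed process from a neutral one started from $\sigma$. A block that waits for a neutral time $y$ before ringing is given the real waiting time $y/f_\alpha$, where $\alpha$ is its type. The types of its successors are determined by the real time of the ring. Along any lineage, the neutral time elapsed at the real time $v+t$ is $\int_0^{v+t}f_{\alpha(u)}du$, and this differs from $g$ by at most $2fD$.

The event $E=\{D\le g/(8f)\}$ is determined by the neutral process up to time $g/2$. On $E$, every block $B'$ present at neutral time $g/2$ has type $A$ and keeps it. It has a known remaining neutral time $Y_{B'}$, with $|Y_{B'}-g/2|\le2fD\le g/4$. By the Markov property, the conditional law of the final state on $E$ is $\bigotimes_{B'}F_{Y_{B'}}(B')$. The law $F_g(\sigma)$ is the average of $\bigotimes_{B'}F_{g/2}(B')$.

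Let $n_*$ be the number of blocks at neutral time $g/2$. The convexity of $H^4$, the triangle inequality and \eqref{e:score} yield
\[
H^4(\mu_\sigma,F_g(\sigma))\le2\P(E^c)+C\,\E\big[(n_*\kappa^2D/L)^4\big]\le C\kappa^{12}\|D\|_8^4/L^4 .
\]
With \eqref{e:D} and $k\le L+1$, this proves \eqref{e:neutral}.

Now average over $\sigma$ as in the definition of $\mu_B^\beta$. By the backward Kolmogorov equation, the average of $F_g(\sigma)$ is
\[
\bar F=F_g(B)+\rho_B^{-1}\,\partial_gF_g(B).
\]
By convexity, $H(\mu_B^\beta,\bar F)$ satisfies the bound \eqref{e:neutral}, as does $H(\mu_B,F_g(B))$. Since $|(1+z)^{1/4}-1|\le|z|$ for $z\ge-1$, \eqref{e:score} gives $H(\bar F,F_g(B))\le C\kappa^2/(L\rho_B)$. By \eqref{e:rho} this is at most $C\kappa^2/k$ when $k\ge2$. The lemma is trivial when $k<2$.
\end{proof}

\subsection{Proof of Proposition \ref{p:second}}
Write $x_*=x_{t_a,t_A}$. Let $Q^{(u)}$ be the law of the final typed partition in the environment equal to $x$ on $[0,u]$ and to $x_*$ afterwards. It interpolates between the laws for $x_*$ and for $x$. The Kolmogorov equations give, for almost every $u$,
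\[
\frac d{du}Q^{(u)}=(x(u)-x_*(u))\ \E\Big[\sum_Bf_{\alpha(B)}\,\rho_B\,(\mu_B^a-\mu_B^A)\otimes\bigotimes_{B'\ne B}\mu_{B'}\Big].
\]
Here $B$ and $B'$ range over the blocks at time $u$ in the environment $x$, and $\alpha(B)$ is the type of $B$. The measures are those of the previous subsection, with $v=(t_a-u)_+$ and $t=t_A\wedge(T-u)$.

The derivative vanishes unless $\eta L\le u\le T-\eta L$. For such $u$, Lemmas \ref{l:block} and \ref{l:H}(b), together with $\rho_B\le k_B\kappa_B/L$, bound its norm by
\[
C\,|x(u)-x_*(u)|\,\frac{(1+v)^4}L\ \E\Big[\sum_B\frac{\kappa_B^{17}}{k_B^3}+\Big(\sum_B\kappa_B^{10}\Big)^{1/2}\Big].
\]
Assign each block to the cell $I$ containing its locus nearest to $SL$, so that $k_B\ge k_I$. By Lemma \ref{l:count}(c) and \eqref{e:rho}, the expectation is at most $Cd\sum_Ik_I^{-3}+C\sqrt{dM}\le C(d+\sqrt{dM})$. Integrating over $u$ gives
\[
\|Q^x-Q^{x_*}\|\le C\Delta(d+\sqrt{dM})/L .
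\]

It remains to replace $t_a$ by $\bar t_a$ and then $t_A$ by $\bar t_A$. In an environment $x_{t,t'}$, each jump increases the number of blocks or the number of $A$-blocks, and neither ever decreases. The expected number of jumps is thus at most $CdM$, by Lemma \ref{l:count}(a). By (G1) and Lemma \ref{l:time}, the two replacements cost at most $C\Delta\sqrt{dM}/L$. \qed

\section{Dependence between neutral lineages}\label{s:dep}

All our laws are consistent under restriction to fewer individuals or loci, up to the event $\{N_a(T)<d\}$. Restriction does not increase distances.

We use two facts about the maternal lines in step (3), given the trait process and for $n\le CL$.

First, the number of births on a given line is a sum of independent Bernoulli variables with mean at most $2f_at_0$. By Chernoff's bound, except with probability $CL^{-2}$,
\begin{equation}\label{e:short}
\text{no line goes through more than $L^{1/2}$ births.}
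\end{equation}

Second, at each merger the ordered pair (newborn, mother) is uniform among the current lines, independently of the merger times. The successive partitions of the $n$ blocks thus form the jump chain of Kingman's coalescent. When there are $l$ lines, their sizes in random order form a uniform composition of $n$ into $l$ parts \cite{Ki}. Call a line \emph{multiple} if it carries at least two of the $B_j$. It follows that
\begin{equation}\label{e:king}
\text{the number of multiple lines has mean }l(n-l)/(n-1)\text{ and variance at most }l .
\end{equation}

\subsection{Proof of Theorem \ref{t:lower}(a)}
By restriction we may take $d\le L$ and a single neutral locus, whose recombination probability $r$ is of order $1/L$. Constants may now depend on $\gamma$. By Proposition \ref{p:coupling} it suffices to treat $\widetilde\Theta$.

On $G$, $n$ is binomial with parameters $d$ and at least $c$. Hence $n\ge3\vee cd$ with probability at least $c$. All lines have merged by time $0$. Let $n'$ be the number of mergers at which the newborn's line is multiple. Then $n'\le n-2$, and by \eqref{e:king}
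\[
\E[n'\mid n]=\sum_{l=2}^n\frac{n-l}{n-1}=\frac{n-2}2 .
\]
So $n'\ge(n-2)/4$ with conditional probability at least $1/3$.

Condition on maternal lines satisfying \eqref{e:short} and $n'\ge cd$. For each of the $n'$ mergers, choose two blocks on the newborn's line. Call the merger successful if a crossover occurs at this birth and neither block has escaped before reaching it. A success creates a shared block. The number of successes has mean at least $rn'(1-2rL^{1/2})\ge rn'/2$, and second moment at most $rn'+(rn')^2$. It is therefore positive with probability at least $c(1\wedge rn')\ge cd/L$. \qed

\subsection{Proof of Theorem \ref{t:lower}(b) and (c)}
The upper bounds follow from Theorem \ref{t:upper}. For the lower bounds we take $d\le L$ and a map made of $\ell$ pairs of loci. The gap inside a pair is $1/L$, and all other gaps are $1/2$. In this subsection $n=d\ell$ is the number of sampled pairs, and we assume $2n\le L^2$. Let $Y$ be the number of pairs whose two loci lie in the same block of the final partition.

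Consider the splitting process in the environment \eqref{e:env} on $G$, or in the environment defining $Q_K^d$ or $Q_{2K}^d$. Let $Y_0$ be the number of pairs not yet split at $u=t_0$. Its law is the same in all these environments, and $\E Y_0=ne^{-f_at_0/L}$.

Two pairs in the same block evolve exactly as independent pairs would, except that they are split simultaneously at rate $f_a/L^2$. They are separated at rate at least $c$. The covariance of their contributions to $Y_0$ is therefore at most $C/L^2$, and
\begin{equation}\label{e:var}
\operatorname{Var}Y_0\le n+Cd\ell^2/L^2\le Cn .
\end{equation}
Except with probability $O(L^{-3})$, no block at $u=t_0$ meets two pairs, and no $a$-block remains at the end. Up to this error,
\begin{equation}\label{e:bin}
Y\sim\mathrm{Bin}(Y_0,\pi(x)),\qquad \pi(x)=\E\exp\Big(-\frac1L\int_{u\ge t_0}f_{\alpha(u)}\,du\Big).
\end{equation}
Here the integral runs to the end of the environment. The type $\alpha(u)$ starts from $a$ and is redrawn at rate $f_\alpha(1-1/L)/2$, taking the value $a$ with probability $x(u)$. Let $\pi_0\in[c,1-c]$ be the value of $\pi$ for $Q_K^d$.

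\emph{Proof of (c).} By (a) we may assume $d\le L$ and $m\ge2$. Take $\ell=\lfloor m/2\rfloor\wedge\lfloor L^2/(2d)\rfloor$. Doubling both $K$ and the $C_{\alpha,\beta}$ changes neither the population process nor the invasion fitnesses. Hence
\[
\epsilon_K(d,m)+\epsilon'_{2K}(d,m)\ge\|Q_K^d-Q_{2K}^d\| .
\]
Both periods of the environment are longer by a constant for $Q_{2K}^d$. Its value $\pi_1$ of $\pi$ thus satisfies $c/L\le\pi_0-\pi_1\le C/L$.

Let $\phi(y)=\arctan((y-\pi_0\E Y_0)/\sqrt n)$. With $Y'\sim\mathrm{Bin}(Y_0-1,\pi)$,
\[
\frac d{d\pi}\E\,\phi(\mathrm{Bin}(Y_0,\pi))=\E\big[Y_0\,(\phi(Y'+1)-\phi(Y'))\big]\ge c\sqrt n\qquad(\pi_1\le\pi\le\pi_0).
\]
Indeed, $Y_0\ge n/2$ with probability $1-o(1)$, and $(Y'-\pi_0\E Y_0)/\sqrt n$ is bounded in $L^2$ by \eqref{e:var}. Therefore $\|Q_K^d-Q_{2K}^d\|\ge c\sqrt n/L\ge c(1\wedge\sqrt{dm}/L)$. Together with (a), this proves (c).

\emph{Proof of (b).} Suppose that $\epsilon_K(d,m)\to0$. Then $d=o(L)$ by (a). If $dm/L^2\not\to0$, then along a subsequence we can choose $\ell\le m/2$ with $n/L^2\to\beta\in(0,1/4]$. By Propositions \ref{p:coupling} and \ref{p:first}, \eqref{e:bin} holds for $\Theta$ given the trait process, up to an error of mean $o(1)$. Set $Z=L(\pi(x)-\pi_0)$, considered given $\Fix$.

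The sequence $Z$ is tight. To see this, let $\chi(u)$ be the probability that $\alpha(u)$ differs from the type prescribed by $x_*=x_{t_a,t_A}$. Apart from a jump at $t_a$, it satisfies $\chi'\le-c\chi+C|x-x_*|$. Hence $\int\chi\le C(1+\Delta)$ and $|Z|\le C(1+\Delta)$.

No limit point of $Z$ is constant. Let $\tau$ be the first time at which $N_A=1$. By (G2),
\[
\pi(x)=\pi'\,e^{-f_a(T-\tau-t_0)/L}+o(1/L),
\]
where $\pi'\ge c$ is the probability that a pair of type $a$ at time $\tau$ is never split when it evolves backwards in the environment $x_a$. This probability is a function of the trait process up to $\tau$. By the proof of Lemma \ref{l:good}, $\Fix$ coincides with $\{\tau<\infty,\ cK\le N_a(\tau)\le CK\}$ up to probability $o(1)$. On that event, given the past at time $\tau$, both $\{T-\tau\le1\}$ and $\{T-\tau\ge2\}$ have probability at least $c$. This proves the claim.

Now write
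\[
\frac{Y-\pi_0\E Y_0}L=\frac{Y-\pi(x)Y_0}L+\pi_0\,\frac{Y_0-\E Y_0}L+Z\,\frac{Y_0}{L^2}.
\]
The middle term is tight by \eqref{e:var} and independent of the trait process. Given $Y_0$ and the trait process, the first term is asymptotically normal with a deterministic variance. So along a further subsequence the left side converges in law to some $V$ under $Q_K^d$, and to $V+\beta Z_\infty$ under $P_K^d$, where $Z_\infty$ is independent of $V$ and not constant. If the two limits had the same law, the characteristic function of $Z_\infty$ would equal $1$ near the origin, which is impossible. \qed

\subsection{Proof of Theorem \ref{t:crit}}
By Proposition \ref{p:coupling} we may work with $\widetilde\Theta$. Limits are in probability given $\Fix$.

\emph{The result of steps (1) and (2).} These steps give each individual a \emph{status}, which is one of the six typed partitions of $\{1,2\}$. Given the trait process, the statuses are independent and identically distributed. All jump rates are $O(1/L)$. So the law of a status is within $C(\Delta+t_0)/L=O_\P(L^{-3/4})$ of the law of the final typed partition in the environment $x_{\bar t_a,\bar t_A}$. Let $n_1=n$, and let $n_2$ be the number of $B_j$ that contain $N2$. The law of large numbers and the proof of Corollary \ref{c:two} give
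\begin{equation}\label{e:ne}
n_1/d=q_1+(1-\bar q_2)q_1q_2+o(1),\qquad n_2/d=q_1q_2+o(1).
\end{equation}

\emph{Births on multiple lines.} Consider the maternal lines of $n\sim\nu L$ blocks, where $\nu>0$. We claim that the number of births whose newborn is on a multiple line is $(1+o(1))n/s$.

Number the $a$-births $b=1,2,\dots$ forwards in time. By (G2), the death rate per $a$-individual on $[0,t_0]$ is $f_a(1-s)+o(1)$. The jump chain of $N_a$ thus lies between two random walks with upward probabilities arbitrarily close to $1/(2-s)$. By the strong law of large numbers, $N_b/(sb)\to1$ uniformly over the births in $[0,t_0]$ with $b\ge\eps L$, for each $\eps>0$.

Let $l_b$ be the number of lines just after birth $b$. Going backwards through this birth, it decreases by one with probability $l_b(l_b-1)/(N_b(N_b-1))$. For $b\ge\eps L$, therefore, $n-l_b$ has conditional mean at most $Cn^2/b$. This bound and the fluid limit for density dependent chains show that $l_{\lfloor yL\rfloor}/L$ converges, locally uniformly in $y>0$, to the solution of $l'=l^2/(sy)^2$ with $l(\infty)=\nu$. That is,
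\[
l(y)=\frac\nu{1+\nu/(s^2y)} .
\]
By \eqref{e:king}, birth $b=\lfloor yL\rfloor$ has its newborn on a multiple line with conditional probability $l(y)(1-l(y)/\nu)/(sy)+o(1)$.

The births with $b\le\eps L$ contribute at most $\eps L$. Those with $b\ge L/\eps$ contribute on average at most $\sum_{b\ge L/\eps}Cn^2/b^2=O(\eps L)$, since there are at most $n-l_b$ multiple lines. The claim follows from the law of large numbers for bounded martingale differences and the identity
\[
\int_0^\infty\frac{l(y)(1-l(y)/\nu)}{sy}\,dy=\frac\nu s\int_0^\infty\frac{dz}{(1+z)^2}=\frac\nu s .
\]

\emph{Shared blocks.} For $e\in\{1,2\}$, count the births that have a crossover in gap $e$ and whose newborn's line carries at least two of the $n_e$ blocks. Crossovers are independent of the maternal lines. By the claim and \eqref{e:ne}, the total count converges to a Poisson law with mean $\lim(r_1n_1+r_2n_2)/s=\theta$.

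Every shared block arises from a counted crossover. Conversely, a counted crossover creates a shared block of its own if two of the blocks concerned come from different individuals and meet no other crossover on their lines. By exchangeability, the first condition fails with probability $O(1/L)$. By \eqref{e:short}, the second fails with probability $O(L^{-1/2})$. This proves the Poisson limit.

\emph{Total variation.} Condition on the trait process. If a status has probability $\varpi$, reserve $\lfloor d\varpi-L^{3/5}\rfloor_+$ individuals with that status, and call the reserved individuals the core. With probability $1-o(1)$ there are enough individuals of each status, and $O(L^{3/5})$ remain outside the core. The lines of the latter meet a crossover with probability $O(L^{3/5}t_0/L)=o(1)$.

The outcome of step (3) for the core has a law that does not depend on the status counts. It determines whether a block is shared. If none is, it changes the five class counts by a vector $J$, whose mean size is $O(dt_0/L)=o(\sqrt d)$. Up to an error $o(1)$, the class counts on this event are thus a multinomial vector plus $J$, the multinomial vector being independent of the event and of $J$. Its parameters are $d$ and $p+O_\P(L^{-3/4})$.

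All five $p_k$ have positive limits. By the local limit theorem, neither a shift of size $o(\sqrt d)$ nor a change of $p$ by $o(d^{-1/2})$ affects the multinomial law asymptotically in total variation. Finally, by exchangeability, both $P_K^d$ and $\Pi_K^d$ are uniform on the partitions without shared block that have given class counts. The restriction of $P_K^d$ to the partitions without shared block is therefore $e^{-\theta}\Pi_K^d+o(1)$ in total variation. Both limits in the theorem follow. \qed

\appendix
\section{Technical results}

\begin{lem}\label{l:time}
Consider a homogeneous Markov chain on a finite set, with any initial law, making $N$ jumps during $[0,t]$. For $\vartheta\in[1/2,2]$, its laws at times $t$ and $\vartheta t$ are at distance at most $C|\vartheta-1|\sqrt{\E N}$.
\end{lem}

\begin{proof}
The law at time $\vartheta t$ is the law at time $t$ of the chain whose rates are multiplied by $\vartheta$. The relative entropy of the original path law on $[0,t]$ with respect to the modified one is $(\vartheta-1-\log\vartheta)\E N$. Apply Pinsker's inequality.
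\end{proof}

\begin{lem}\label{l:H}\
\begin{enumerate}
\item[(a)] $H$ is a metric, $H^4\le2$, $H^4$ is jointly convex, and $H(\mu\otimes\lambda,\nu\otimes\lambda)=H(\mu,\nu)$.
\item[(b)] Let $\mu_j,\mu_j^+,\mu_j^-$ be finitely many probability measures with $H(\mu_j^\pm,\mu_j)\le\eps_j$, and let $c_j\ge0$. Then
\[
\Big\|\sum_jc_j(\mu_j^+-\mu_j^-)\otimes\bigotimes_{i\ne j}\mu_i\Big\|\le C\sum_jc_j\eps_j^4+C\Big(\sum_jc_j^2\eps_j^2\Big)^{1/2}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
(a) The function $(z^{1/4}-1)^4$ is convex, because its derivative $(1-z^{-1/4})^3$ is increasing. This gives joint convexity. The other properties are immediate.

(b) It suffices to treat $\mu_j^+-\mu_j$. On the set where $\mu_j^+>2\mu_j$ we have $\mu_j^+-\mu_j\le C|(\mu_j^+)^{1/4}-\mu_j^{1/4}|^4$. This part of the difference thus has mass at most $C\eps_j^4$. On the complement, the difference equals $Z_j\mu_j$ with $|Z_j|\le C|(\mu_j^+/\mu_j)^{1/4}-1|$. Hence $\|Z_j\|_{L^2(\mu_j)}\le C\eps_j$. The total mass of the difference is zero, so $|\mu_j(Z_j)|\le C\eps_j^4$. The variables $Z_j-\mu_j(Z_j)$ are independent and centred under $\bigotimes_i\mu_i$. The $L^1$ norm of their weighted sum is therefore at most $C(\sum_jc_j^2\eps_j^2)^{1/2}$.
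\end{proof}

\end{document}
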